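\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Rigidity for measurable sets without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the sets $\Om\subset\R^d$, $d\ge2$, of finite measure for which $|\Om\cap B_r(x)|$ takes a constant value $c$ on the essential boundary, $r$ being a fixed radius. They consist of finitely many equal balls and of a remainder in which the distance $r$ does not occur. The remainder is empty if $c>|B_r|/4$, and in the plane this threshold is optimal. The proof avoids moving planes and applies to radial non-increasing kernels. For strictly decreasing kernels which are $O(|x|^{1-d})$ at the origin, it shows that a measurable set with constant nonlocal mean curvature is a ball. Counterexamples show that the exponent $1-d$ cannot be lowered. For bounded stationary sets, rigidity holds for every locally integrable kernel.
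\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $r>0$. This paper is about the measurable sets $\Om\subset\R^d$, with $0<|\Om|<+\infty$, which satisfy
\begin{equation}\label{f:crit}
|\Om\cap B_r(x)|=c\qquad\forall x\in\partial^*\Om
\end{equation}
for some $c>0$. Here $B_r(x)$ is an open ball, $B_r=B_r(0)$, $\Om^{(t)}$ is the set of points where $\Om$ has density $t$, and $\partial^*\Om=\R^d\setminus(\Om^{(0)}\cup\Om^{(1)})$ is the essential boundary. Following Bucur and Fragal\`a \cite{BF1}, we call such sets {\it $r$-critical}. Condition \eqref{f:crit} is a nonlocal form of the constant mean curvature equation, and our aim is to find its solutions with no further assumption.

\bigskip
{\bf An overview of earlier work.} The model for the problem is Alexandrov's soap bubble theorem. It was extended to sets of finite perimeter by Delgadino and Maggi \cite{DM}, and to the fractional curvature of smooth sets in \cite{CFSW, CFMN}. By adapting the moving planes method to measurable sets, Bucur and Fragal\`a \cite[Theorem 1]{BF1} proved that an $r$-critical set is a finite union of equal balls, unless it is {\it $r$-degenerate}, that is, unless
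$$\inf_{x_1\ne x_2\in\partial^*\Om}\frac{|\Om\cap(B_r(x_1)\Delta B_r(x_2))|}{|x_1-x_2|}=0 .$$
They gave examples of degenerate critical sets, the simplest being the sets of diameter at most $r$. Their theorem gives no information on a general degenerate set.

The same question can be asked for any {\it kernel}, by which we mean a radial, non-increasing, nonzero function $h\in L^1_{\rm loc}(\R^d)$ vanishing at infinity. A set is {\it $h$-critical} if $h*\chi_\Om$ equals a positive constant on $\partial^*\Om$. In \cite{BF2}, Bucur and Fragal\`a obtained rigidity for measurable $h$-critical sets under the two conditions
\begin{equation}\label{f:BF2}
\inf_{x_1\ne x_2\in\partial^*\Om}\int_\Om\frac{|h(x_1-y)-h(x_2-y)|}{|x_1-x_2|}\,dy>0,\qquad\int_{B_1}\frac{h(x)}{|x|}\,dx<+\infty,
\end{equation}
the second of which is an equivalent form of their ``improved integrability''. More singular kernels have been treated for regular sets. Cygan and Grzywny \cite{CG} considered general kernels and sufficiently smooth boundaries. G\'omez-Serrano, Park, Shi and Yao \cite[Theorem C]{GPSY} considered Lipschitz domains and Riesz kernels with any integrable singularity. They used the continuous Steiner symmetrization of Brock \cite{Br}, in the way introduced by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}.

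\bigskip
{\bf The results.} The first theorem removes nondegeneracy from \cite[Theorem 1]{BF1}.

\begin{theorem}\label{t:class}
A set $\Om$ with $0<|\Om|<+\infty$ satisfies \eqref{f:crit} if and only if
$$\Om^{(1)}=B^1\cup\dots\cup B^n\cup D,\qquad n\ge0,$$
where the sets on the right are at mutual distance at least $r$, and
\begin{itemize}
\item[(i)] the $B^i$ are open balls of the same radius $R>\frac r2$, with $|B_R(Re_1)\cap B_r|=c$;
\item[(ii)] $D$ is bounded, possibly empty, contains no two points at distance $r$, and satisfies $|D\cap B_r(x)|=c$ for every $x\in D$.
\end{itemize}
If $D$ is not empty, then $\Om$ is $r$-degenerate.
\end{theorem}

The last assertion gives back the theorem of Bucur and Fragal\`a.

\begin{remark}
If $D$ is open, with components $U_j$, condition (ii) is combinatorial. The distances between points of $U_j$ and $U_l$ are either all less than $r$, in which case we write $l\sim j$, or all greater than $r$. We have $j\sim j$, and the equation becomes $\sum_{l\sim j}|U_l|=c$ for all $j$. In particular, each $U_j$ can be replaced by an arbitrary subset of half its measure, and the set remains critical.
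\end{remark}

The remainder $D$ can be excluded by looking only at the value of $c$.

\begin{theorem}\label{t:threshold}
Let $\Om$ have positive finite measure and satisfy \eqref{f:crit}. If $c>\frac14|B_r|$, then $\Om$ is equivalent to a finite union of balls of the same radius $R>\frac r2$, at mutual distance at least $r$. If $d=2$ and $c=\frac14|B_r|$, the same holds with $R=\frac r2$.
\end{theorem}

\begin{remark}\label{r:open}
For $c<2^{-d}|B_r|$, every subset of $B_{r/2}$ of measure $c$ satisfies \eqref{f:crit}. So in the plane rigidity holds exactly when $c\ge\pi r^2/4$. For $d\ge3$ we expect the optimal threshold to be $2^{-d}|B_r|$, but we have not proved it. Remark \ref{r:high} shows that $\frac14$ can be replaced by a constant which is exponentially small in $d$.
\end{remark}

Theorem \ref{t:class} comes from a result on general kernels. Every kernel can be written a.e.\ as
$$h=\int_{(0,+\infty)}\chi_{B_r}\,d\mu(r),\qquad\text{with }\mu\ge0,\quad\int\min\{1,r^d\}\,d\mu(r)<+\infty .$$
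We denote by $S$ the support of $\mu$ in $(0,+\infty)$. Thus $S=\{r\}$ for $h=\chi_{B_r}$, and $S=(0,+\infty)$ when $h$ is strictly decreasing. Let $J_h(\Om)=\int_\Om\int_\Om h(x-y)\,dx\,dy$. A bounded set is {\it $h$-stationary} if it is a critical point of $J_h$ under a volume constraint: there is $c\in\R$ such that, for every $X\in C_c^\infty(\R^d;\R^d)$,
$$\frac{d}{dt}\Big|_{t=0}\big(J_h(\Om_t)-2c|\Om_t|\big)=0,\qquad\Om_t:=({\rm id}+tX)(\Om).$$
An {\it isolated ball} of $\Om$ is an open ball $B$ which coincides with $\Om^{(1)}$ in a neighbourhood of $\overline B$.

\begin{theorem}\label{t:general}
Let $h$ be a kernel and let $0<|\Om|<+\infty$. Assume one of the following:
\begin{itemize}
\item[(a)] $\Om$ is $h$-critical, and $h(x)=O(|x|^{1-d})$ as $x\to0$;
\item[(b)] $\Om$ is $h$-critical and has finite perimeter;
\item[(c)] $\Om$ is bounded and $h$-stationary.
\end{itemize}
Then any two points of $\Om^{(1)}$ whose distance belongs to $S$ lie in the same isolated ball of $\Om$. In particular, if $h$ is strictly decreasing, $\Om$ is equivalent to a ball.
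\end{theorem}

The growth condition in (a) is weaker than the second condition in \eqref{f:BF2}, and its exponent is optimal.

\begin{theorem}\label{t:counter}
For every $\alpha\in(0,1)$ there exist a strictly decreasing kernel $h$, smooth away from the origin, with $C^{-1}|x|^{\alpha-d}\le h(x)\le C|x|^{\alpha-d}$, and a bounded open set $\Om$, made of infinitely many disjoint balls, such that $h*\chi_\Om$ is constant on $\partial\Om$. Moreover, $\Om$ satisfies the first condition in \eqref{f:BF2}.
\end{theorem}

So the extension to general kernels proposed in the final remark of \cite{BF1} does need a restriction on the singularity. Moreover, for $\alpha<1$ a critical set need not be stationary. We do not know whether a counterexample exists for the exact power $|x|^{\alpha-d}$.

\bigskip
{\bf About the proof of Theorem \ref{t:general}.} We cut $\Om$ into chords parallel to a direction $e$, and we test the equation with the field $m\,e$, where $m(x)$ is the height of the midpoint of the chord through $x$. Each pair of chords gives a contribution of the same sign. This is the observation behind \cite{CHVY, GPSY}, where the velocity is $-\operatorname{sign}m$. With our choice, the test field differs from the linear field $(x\cdot e)e$ by an amount which is small on short chords, and no regularity is needed. The resulting argument resembles Ros's proof of Alexandrov's theorem \cite{Ros}, in which Minkowski's formula forces equality in the Heintze--Karcher inequality. The analysis of the equality case is local: a single chord longer than some $r\in S$ produces a whole ball. This is why nondegeneracy plays no role.

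\section{Preliminaries}

\subsection{About boundaries and potentials}
From now on we replace $\Om$ by the Borel set $\Om^{(1)}$, and we set
$$\chi=\chi_\Om,\qquad G={\rm int}\,\Om,\qquad K=\overline\Om,\qquad\Gamma=K\setminus G .$$
An open set contained in $\Om$ up to a null set is contained in $G$. We have $\Gamma=\overline{\partial^*\Om}$, see \cite[Section 2.2]{BF1}. Let
$$u_r(x)=|\Om\cap B_r(x)|,\qquad u=h*\chi=\int u_r\,d\mu(r).$$
By dominated convergence, $u$ is continuous and vanishes at infinity. So if $\Om$ is $h$-critical, then $u=c$ on $\Gamma$ and $\Gamma$ is bounded. As $|\Om|<+\infty$, also $\Om$ is bounded. Thus only bounded sets will be considered.

The function $u_r$ is Lipschitz with constant $Cr^{d-1}$, and $\nabla u_r(x)=\frac1r\int_{\partial B_r}\chi(x+w)\,w\,d\mathcal H^{d-1}(w)$ for a.e.\ $x$. The substitution $(x,w)\mapsto(x+w,-w)$ gives, for every bounded field $X$,
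\begin{equation}\label{f:sym}
\int_\Om X\cdot\nabla u_r=-\frac1{2r}\int_{\partial B_r}\int\chi(x)\chi(x+w)\,\big(X(x+w)-X(x)\big)\cdot w\,dx\,d\mathcal H^{d-1}(w).
\end{equation}
Hence, for $X\in C_c^\infty$, the quantity
$$V_r(X):=\int_\Om\dv(u_rX)$$
is $O(\min\{1,r^d\})$, and it is $\mu$-integrable.

\subsection{About criticality and stationarity}

\begin{lemma}\label{l:var}
A bounded set $\Om$ is $h$-stationary with constant $c$ if and only if
\begin{equation}\label{f:stat}
\int V_r(X)\,d\mu(r)=c\int_\Om\dv X\qquad\forall X\in C_c^\infty(\R^d;\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_t=\chi_{\Om_t}$, and let $J_r$ be the functional of the kernel $\chi_{B_r}$. For $f\in W^{1,1}(\R^d)$, the quotient $t^{-1}\int(\chi_t-\chi)f$ is bounded by $C\|f\|_{W^{1,1}}$ and tends to $\int_\Om\dv(fX)$. We have
$$J_r(\Om_t)-J_r(\Om)=\int(\chi_t-\chi)\big(2u_r+(\chi_t-\chi)*\chi_{B_r}\big),$$
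and the convolution tends to $0$ in $W^{1,1}$. So $J_r(\Om_t)$ has derivative $2V_r(X)$ at $t=0$. The map ${\rm id}+tX$ changes distances and volumes by factors $1+O(t)$, whence $|J_r(\Om_t)-J_r(\Om)|\le C|t|\min\{1,r^d\}$. We conclude by dominated convergence.
\end{proof}

\begin{proposition}\label{p:both}
Under any of the assumptions {\rm (a), (b), (c)}, there is a constant $c$ such that $u=c$ on $\Gamma$ and \eqref{f:stat} holds.
\end{proposition}

\begin{proof}
(a) Fix $L>{\rm diam}\,\Om$. The decay of Bessel functions gives
$$|\xi|\,|\widehat{\chi_{B_r}}(\xi)|\le Cr^{d-1}\min\{r|\xi|,(r|\xi|)^{-1/2}\},$$
and by assumption $\mu((\rho,2\rho])\le C\rho^{1-d}$ for $\rho\le L$. Summing over dyadic intervals and using Plancherel's theorem, we see that $\int_{(\e,L]}u_r\,d\mu$ is bounded in $H^1(\R^d)$, hence weakly convergent as $\e\to0$. The radii $r>L$ contribute a constant near $K$. So $u$ is of class $H^1$ near $K$, and \eqref{f:stat} reads $\int_\Om\dv((u-c)X)=0$. The integrand vanishes a.e.\ on $\Gamma\subset\{u=c\}$. Its integral over $G$ vanishes too, because $u-c$ is continuous and zero on $\partial G$, so that it belongs to $H^1_0(G)$.

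\smallskip
(b) By the Gauss--Green formula, $V_r(X)=\int_{\partial^*\Om}u_r\,X\cdot\nu\,d\mathcal H^{d-1}$. Integration in $\mu$ gives \eqref{f:stat}.

\smallskip
(c) We know \eqref{f:stat}, and after a translation we have to show that $u(0)\ne c$ implies $0\notin\Gamma$. Choose $\rho_0\le1$ such that $|u-c|$ is bounded away from zero on $B_{2\rho_0}$. For $|z|\le1$, write $\delta f=f(\cdot+z)-f$ and $N(\rho)=\|\delta\chi\|_{L^2(B_\rho)}$. Let $\rho_0\le\rho<\rho+\e\le2\rho_0$, and set
$$a(\e)=\int_{(0,\e]}r^d\,d\mu,\qquad v=\int_{(\e,+\infty)}u_r\,d\mu,\qquad E=a(\e)N(\rho+\e)+\frac{|z|}{\e}.$$
The constants below do not depend on $z,\rho,\e$. On $B_4$ the function $v$ is Lipschitz with constant $C/\e$. By Young's inequality applied to $u-v$, it follows that $\|\delta u\|_{L^2(B_\rho)}\le CE$.

Let $f=(u-c)\chi$ and $X\in C_c^\infty(B_\rho;\R^d)$. Testing \eqref{f:stat} with $Y=X(\cdot-z)-X$, we get
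$$\int\delta f\,\dv X=-\int_\Om Y\cdot\nabla v-\int_{(0,\e]}\int_\Om Y\cdot\nabla u_r\,dx\,d\mu(r).$$
The first term on the right is bounded by $C\e^{-1}|z|\,\|\nabla X\|_2$. In the second we use \eqref{f:sym} and move the translation onto $\chi(x)\chi(x+w)$, whose increment is at most $|\delta\chi(x)|+|\delta\chi(x+w)|$. We have $\|X(\cdot+w)-X\|_2\le r\|\nabla X\|_2$, and only pairs $x,x+w\in B_{\rho+\e}$ contribute. So the inner integral is bounded by $Cr^dN(\rho+\e)\|\nabla X\|_2$. Altogether,
$$\Big|\int\delta f\,\dv X\Big|\le CE\,\|\nabla X\|_2 .$$
Ne\v cas' inequality \cite[Chapter I, Proposition 1.2]{Te} states that $\|g-\bar g\|_{L^2}\le C\|\nabla g\|_{H^{-1}}$ on a ball, where $\bar g$ is the mean of $g$. The mean of $\delta f$ on $B_\rho$ is $O(|z|)$, as $f$ is bounded. Hence $\|\delta f\|_{L^2(B_\rho)}\le CE$. Since $\delta f=(u-c)\,\delta\chi+\chi(\cdot+z)\,\delta u$, we obtain
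$$N(\rho)\le Ca(\e)N(\rho+\e)+C|z|/\e .$$
Fix $\e_0\le\rho_0/2$ with $Ca(\e_0)\le\frac14$, and iterate from $\rho_0$ with $\e=2^{-j}\e_0$, $j\ge0$. As $N$ is bounded, we find $N(\rho_0)\le C|z|\sum_j4^{-j}2^j$. So $\chi\in H^1(B_{\rho_0})$. A characteristic function of class $H^1$ on a ball is constant, and therefore $0\notin\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{t:general}}

{\bf Outline of the proof.} A {\it chord} is an open segment $(p,q)\subset G$ with $p,q\in\Gamma$. It is {\it long} if $|p-q|>r_0:=\inf S$. Given a unit vector $e$ and $x\in K$, let $x^\pm$ be the first point of $\Gamma$ on the half-line $\{x\pm te:t\ge0\}$. So $x^\pm=x$ if $x\in\Gamma$, and otherwise $(x^-,x^+)$ is a chord. We define two bounded Borel functions, extended by zero outside $K$:
$$m(x)=\tfrac12(x^++x^-)\cdot e,\qquad\ell(x)=\tfrac12|x^+-x^-| .$$
A pair $x,y\in\Om$ is {\it balanced} in direction $e$ if
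\begin{equation}\label{f:bal}
m(x)=m(y)\qquad\text{or}\qquad|m(x)-m(y)|+|(x-y)\cdot e|\le|\ell(x)-\ell(y)| .
\end{equation}

\medskip
{\bf Step 1 (balanced pairs).} For every $e$ and every $w$ with $|w|\in S$, the pair $x,x+w$ is balanced in direction $e$ for a.e.\ $x\in\Om\cap(\Om-w)$.

\medskip
{\bf Step 2 (segments and cones).} Let $x\in G$ and $y\in K$, with $|x-y|\in S$. Then $[x,y)\subset G$. If $y\in\Gamma$, then $\Om$ is a Lipschitz subgraph near $y$, in the direction of $y-x$.

\medskip
{\bf Step 3 (pieces of spheres).} For every long chord $(p,q)$ there is a ball $B$, with $p,q\in\partial B$, which coincides with $\Om$ near $p$ and near $q$.

\medskip
{\bf Step 4 (conclusion).} This ball is isolated, and the theorem follows.

\subsection{Proof of Step 1}
Set $M_r=\int_\Om m\,\partial_eu_r$. Let $X\in C_c^\infty$ be equal to $(x\cdot e)e$ near $K$. Then
$$V_r(X)-M_r=\int_\Om\big(u_r+(x\cdot e-m)\,\partial_eu_r\big)\,dx=\int_\Om\frac{u_r(x^+)+u_r(x^-)}2\,dx .$$
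Indeed, the last two integrands agree on $\Om\cap\Gamma$, and they have the same integral on each chord parallel to $e$. We integrate in $\mu$. By Proposition \ref{p:both}, both $V_r(X)$ and the right-hand side give $c|\Om|$. Hence
\begin{equation}\label{f:zero}
\int M_r\,d\mu(r)=0 .
\end{equation}

We now show that $M_r\le0$. Write $x=(z,t)\in e^\perp\times\R$, and put $\lambda=\sqrt{r^2-|z-z'|^2}$ for $|z-z'|<r$. Almost everywhere,
$$\partial_eu_r(z,t)=\int_{|z'-z|<r}\big(\chi(z',t+\lambda)-\chi(z',t-\lambda)\big)\,dz' .$$
Exchanging the roles of $z$ and $z'$, we get $-2M_r=\iint_{|z-z'|<r}Q(z,z')\,dz\,dz'$, with
$$Q(z,z')=\sum_\pm\pm\int\chi(z,t)\,\chi(z',t\pm\lambda)\,\big(m(z',t\pm\lambda)-m(z,t)\big)\,dt .$$
The slices of $\Om$ over $z$ and $z'$ consist of countably many chords and of a subset of $\Gamma$. Accordingly, $Q$ is an absolutely convergent sum of terms of three kinds.

\smallskip
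$\bullet$ {\it Two chords.} Let their half-lengths be $a,b$, and let $\Delta$ be the value of $m$ on the second minus its value on the first. The term is
$$\Delta\,\big(\varphi(|\Delta-\lambda|)-\varphi(|\Delta+\lambda|)\big),\qquad\varphi(s)=\min\{2a,\,2b,\,(a+b-s)_+\},$$
because $\varphi(s)$ is the overlap of two intervals with these half-lengths and with centres at distance $s$. The term is nonnegative. Suppose it vanishes and $\Delta\ne0$. Then either both values of $\varphi$ are zero, and these chords contain no pair $(z,t),(z',t\pm\lambda)$, or both are maximal. In the latter case $|\Delta|+\lambda\le|a-b|$, and the pairs are balanced.

\smallskip
$\bullet$ {\it Points of $\Gamma$ and a chord.} By symmetry, let the chord lie over $z'$, and identify it with an interval $J$ with midpoint $m_J$ and half-length $b$. The term is the integral of
$$(m_J-t)\big(\chi_J(t+\lambda)-\chi_J(t-\lambda)\big)$$
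over the $t$ with $(z,t)\in\Om\cap\Gamma$. This function is positive if exactly one of $t\pm\lambda$ lies in $J$, and zero otherwise. If both lie in $J$, then $|m_J-t|+\lambda<b$, and both pairs are balanced.

\smallskip
$\bullet$ {\it Two points of $\Gamma$.} Here the integrand equals $\lambda>0$.

\smallskip
Thus $Q\ge0$, and where $Q=0$ the pairs $(z,t),(z',t\pm\lambda)$ in $\Om$ are balanced for a.e.\ $t$. Now write $\delta_wm=m(\cdot+w)-m$, and similarly for $\ell$, and set
$$F(w)=\int\chi(x)\chi(x+w)\,|\delta_wm|\,\big(|\delta_wm|+|w\cdot e|-|\delta_w\ell|\big)_+\,dx .$$
By \eqref{f:zero}, $M_r=0$ for $\mu$-a.e.\ $r$. For such $r$, Fubini's theorem gives $F=0$ a.e.\ on $\partial B_r$. Since translations are continuous in $L^1$, $F$ is continuous. So $F(w)=0$ whenever $|w|\in S$. \qed

\subsection{Proof of Step 2}
We first observe that
\begin{equation}\label{f:segment}
|w|\in S\quad\Longrightarrow\quad[x,x+w]\subset G\ \text{ for a.e. }x\in\Om\cap(\Om-w).
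\end{equation}
Take $e=w/|w|$ and $y=x+w$. If $[x,y]\not\subset G$, the segment meets $\Gamma$, so $x^+\cdot e\le y^-\cdot e$. Then $m(y)-m(x)$ is positive and at least $\ell(x)+\ell(y)$, and the pair is not balanced. So \eqref{f:segment} follows from Step 1.

Let now $x\in G$ and $y=x+re\in K$, with $r\in S$ and $|e|=1$. Choose $\delta<r/2$ with $B_{2\delta}(x)\subset G$, and consider the open truncated cone
$$\mathcal C=\{te':\ 0<t<r,\ |e'|=1,\ |e'-e|<\delta/r\}.$$
For each such $e'$ and each $y'\in B_\delta(y)$ we have $y'-re'\in G$. By \eqref{f:segment} and Fubini's theorem, $|(y'-\mathcal C)\setminus\Om|=0$ for a.e.\ $y'\in\Om\cap B_\delta(y)$. This is a closed condition on $y'$, and $y'-\mathcal C$ is open. Therefore
\begin{equation}\label{f:cone}
y'-\mathcal C\subset G\qquad\forall y'\in K\cap B_\delta(y).
\end{equation}
In particular $[x,y)\subset G$.

If $y\in\Gamma$, then \eqref{f:cone} gives $y-te\in G$ and $y+te\notin K$ for small $t>0$. So every nearby line parallel to $e$ meets $\Gamma$ near $y$. By \eqref{f:cone} again, no two points of $\Gamma\cap B_\delta(y)$ differ by a vector of $\mathcal C$. Hence $\Gamma$ is a Lipschitz graph near $y$, with $G$ below it and $\R^d\setminus K$ above it. \qed

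\subsection{Proof of Step 3}
Let $e=(q-p)/|q-p|$, and choose $r\in S$ with $r<|q-p|$. We apply Step 2 to the points $q-re,\,q$ and to the points $p+re,\,p$. It shows that $\Gamma$ is a Lipschitz graph over $e^\perp$ near $p$ and near $q$. Moreover, there are connected neighbourhoods $\Gamma_p,\Gamma_q$ of $p,q$ in these graphs such that
\begin{equation}\label{f:near}
(p',q')\text{ is a long chord}\qquad\forall p'\in\Gamma_p,\ q'\in\Gamma_q .
\end{equation}
Indeed, the ends of $(p',q')$ lie in the cones \eqref{f:cone}, and the rest is close to a compact subset of $(p,q)\subset G$.

\smallskip
$\bullet$ {\it Claim. The reflection which exchanges the endpoints of a long chord exchanges neighbourhoods of these points in $\Gamma$.}

\smallskip
Let $(p,q)$ lie over $z_0\in e^\perp$. The nearby parallel chords fill an open tube, in which $m$ and $\ell$ are continuous functions of $z$. For $z$ close to $z_0$, let $w=(z-z_0,\sqrt{r^2-|z-z_0|^2})$. Since $r<|q-p|$, there is $x\in(p,q)$ such that $x+w$ is in the tube. By Step 1 and continuity, the pair $x,x+w$ is balanced. The second alternative in \eqref{f:bal} fails for $z$ close to $z_0$, because $w\cdot e$ is close to $r$. So $m(z)=m(z_0)$, which proves the claim.

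\smallskip
Let $p'\in\Gamma_p$ be a point of differentiability of the graph, with unit normal $\nu$, and take it as the origin. By \eqref{f:near} and the claim, $\Gamma_q$ has a tangent hyperplane at {\it every} point $y$, with normal
$$\nu-2\,\frac{\nu\cdot y}{|y|^2}\,y=|y|^2\,\nabla\phi(y),\qquad\phi(y):=\frac{\nu\cdot y}{|y|^2}.$$
So the composition of $\phi$ with the Lipschitz parametrization of $\Gamma_q$ has zero differential everywhere, and $\phi$ is constant on $\Gamma_q$. The constant is not zero, since $G$ contains an open truncated cone with vertex $p'$ around the direction of $q$. Thus $\Gamma_q$ lies on a sphere $\partial B$ passing through $p'$.

This sphere is determined by $\Gamma_q$, so it does not depend on $p'$. By Rademacher's theorem the admissible points $p'$ are dense in $\Gamma_p$, whence $\Gamma_p\subset\partial B$. Since $(p,q)$ is contained in both $G$ and $B$, the sets $\Om$ and $B$ lie on the same side of the two graphs. \qed

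\subsection{Proof of Step 4}
Let $B$ be the ball given by Step 3 for some long chord. Let $P\subset\partial B$ be the set of endpoints of all long chords whose ball is $B$. Fix $p\in P$. Every long chord starting at $p$ has $B$ as its ball, since the ball is determined by $\Om$ near $p$. Consider the connected set
$$Z_p=\{q\in\partial B:\ |q-p|>r_0\}.$$
The set of the $q\in Z_p$ for which $(p,q)$ is a chord is nonempty, and it is open in $Z_p$ by Step 3 and \eqref{f:near}.

It is also closed in $Z_p$. Indeed, if $q\in Z_p$ is a limit of such points, then $[p,q]\subset K$. The points of $(p,q)$ close to $p$ are in $G$. Choose $r\in S$ with $r<|q-p|$, and apply Step 2 to one of these points and to the point of $(p,q)$ at distance $r$ from it. We find that the chord which starts at $p$ in the direction of $q$ is long. It ends on $\partial B$, and so it is $(p,q)$.

Therefore $Z_p\subset P$. In particular $P$ contains the antipode $\bar p$ of $p$, and then also $Z_{\bar p}$, which is a cap of fixed radius around $p$. It follows that $P=\partial B$ and that all diameters of $B$ are chords. So $B$ is an isolated ball.

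Finally, let $x,y\in\Om$ and $w=y-x$, with $|w|\in S$. The set $\Om\cap(\Om-w)$ has density $1$ at $x$. By \eqref{f:segment}, there are $x_n\to x$ with $[x_n,x_n+w]\subset G$. Each of these segments lies in a long chord, hence in an isolated ball of diameter larger than $|w|$. Such balls are disjoint, so there are finitely many of them. For one of them, $x,y\in\overline B\cap\Om=B$. \qed

\section{Proofs of Theorems \ref{t:class} and \ref{t:threshold}}

\subsection{Proof of Theorem \ref{t:class}}
The conditions are sufficient, since $u_r$ is continuous and $\partial^*\Om\subset\bigcup_i\partial B^i\cup\overline D$.

Conversely, assume \eqref{f:crit}, and apply Theorem \ref{t:general}(a) with $S=\{r\}$. Let $B^1,\dots,B^n$ be the isolated balls of diameter larger than $r$, and let $D$ be the rest of $\Om$. Then $D=D^{(1)}$, and no point of $D$ is at distance $r$ from a point of $\Om$. A point $y\notin B^i$ with ${\rm dist}(y,B^i)<r$ is at distance exactly $r$ from some point of $B^i$, so it is not in $\Om$. Thus the pieces are at mutual distance at least $r$, and each of them satisfies \eqref{f:crit}. Since $|B_R(Re_1)\cap B_r|$ is strictly increasing in $R$, (i) follows.

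We know that $u_r=c$ on $D\cap\Gamma$. Let $U$ be a component of the open set $D\cap G$. For every $y\in\Om$, the function $|x-y|-r$ has constant sign for $x\in U$. So $\Om\cap B_r(x)$ does not depend on $x\in U$, nor, up to null sets, on $x\in\overline U$. As $\partial U\subset\Gamma$, we get $u_r=c$ on $U$. This proves (ii).

Suppose that $D\ne\emptyset$. By continuity, the infimum defining degeneracy can be taken over $\Gamma$. If $D\cap G$ has a component $U$, the quotient vanishes for any two points of $\partial U$. Otherwise $D\subset\Gamma$. The function $g(w)=|D\cap(D-w)|$ is continuous and vanishes on $\partial B_r$, so
$$\int_D\big|D\cap(B_r(x)\Delta B_r(x+te_1))\big|\,dx=\int_{B_r\Delta B_r(te_1)}g=o(t)\qquad\text{as }t\to0^+.$$
Since $g(te_1)\to|D|>0$, there are pairs $x,x+te_1\in D$ for which the quotient tends to $0$. \qed

\subsection{Proof of Theorem \ref{t:threshold}}
Let $r=1$, and suppose that $D\ne\emptyset$. After a rigid motion, $0\in\overline D$ and $D\subset\{x_d\ge0\}$. Then $c=|D\cap H|$, where $H=B_1\cap\{x_d>0\}$. We show that $|D\cap H|\le\frac12|H|$, and we study equality for $d=2$.

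\smallskip
$\bullet$ {\it The bound for $d=2$.} We use the device from the proof of the planar isodiametric inequality in Littlewood's book \cite{Li}. In complex notation, let $Q$ be the quarter disk formed by the points $x=\sin\phi\,e^{i\theta}$, with $\phi,\theta\in(0,\frac\pi2)$. Set $Tx=i\cos\phi\,e^{i\theta}$. Then $T$ is an area preserving diffeomorphism of $Q$ onto $iQ$, and $|Tx-x|=1$. So $T(D\cap Q)$ does not meet $D$, and $|D\cap H|\le|Q|=\frac12|H|$.

\smallskip
$\bullet$ {\it The bound for $d\ge3$.} Let $f(\rho,\beta)$ be the fraction of the parallel $\{|x|=\rho,\ x_d=\rho\cos\beta\}$ occupied by $D$. Given $\rho\in(0,1)$, set $\rho'=(1-\rho^d)^{1/d}$. Since $\rho^2+\rho'^2\ge1>|\rho-\rho'|$, there is $\gamma\in(0,\frac\pi2]$ such that vectors of lengths $\rho,\rho'$ making an angle $\gamma$ are at distance $1$. If $\beta,\beta'\in(0,\frac\pi2)$ and $|\beta-\beta'|\le\gamma\le\beta+\beta'$, the parallels $(\rho,\beta)$ and $(\rho',\beta')$ contain such a pair. Rotating it about the axis, we get $f(\rho,\beta)+f(\rho',\beta')\le1$.

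Hence $F(\beta)=f(\rho,\beta)+f(\rho',\beta)-1$ satisfies $F(\beta)\le0$ for $\beta\ge\gamma/2$, and $F(\beta)\le-F(\gamma-\beta)$ for $\beta<\gamma/2$. In the second range $\sin\beta\le\sin(\gamma-\beta)$. It follows that
$$\int_0^{\pi/2}F(\beta)\sin^{d-2}\beta\,d\beta\le0 .$$
We conclude by integrating against $\rho^{d-1}d\rho$, which is preserved by $\rho\mapsto\rho'$.

\smallskip
$\bullet$ {\it Equality for $d=2$.} Let $c=\pi/4$. Then $T(Q\setminus D)=D\cap iQ$ up to a null set. Let $x\in D$ and $x'\in Q$, with $|x-Tx'|=1$. Since $D$ is disjoint from its translate by $Tx'-x$, it has density $0$ at $Tx'$. So it has density $1$ at $x'$, that is, $x'\in D$.

If $x$ and $x'$ have coordinates $(\phi,\theta)$ and $(\phi+t,\theta')$, the equation $|x-Tx'|=1$ reads
$$\sin(\theta'-\theta)=\sin t+\frac{\sin^2t}{2\sin\phi\cos(\phi+t)} .$$
We pass to the coordinates $\phi$ and $\psi=\theta-\phi$, in which $Q$ is convex. Then $D\cap Q$ is stable under small moves
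$$(\phi,\psi)\mapsto\Big(\phi+t,\ \psi+\frac{t^2}{\sin2\phi}+O(t^3)\Big),$$
which are continuous in $t$, with a remainder uniform on compact subsets of $Q$. A move $t$ followed by a move $-t$ keeps $\phi$ fixed, and raises $\psi$ by any prescribed small positive amount.

Let $x\in D\cap Q$ and $x'\in Q$, with $\psi(x')>\psi(x)$. Divide the segment joining them in these coordinates into $n$ equal parts, $n$ large. On each part, one move produces the required change of $\phi$ and raises $\psi$ by $O(n^{-2})$. A double move supplies the missing increase of $\psi$. Hence $x'\in D$.

Consequently there is $\psi_0\in[-\frac\pi2,\frac\pi2]$ such that $D$ contains the open connected sets $\{\psi>\psi_0\}$ and $T(\{\psi<\psi_0\})$. If $\psi_0<0$, the closure of the first contains $i$ and a positive real number. If $\psi_0>0$, the closure of the second contains $i$ and a negative real number. Both cases are impossible, because a connected subset of $D$ has diameter at most $1$. So $\psi_0=0$, and the two sets are the halves of the disk $B=B_{1/2}(i/2)$. Thus $B\subset D$.

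Every $y\notin\overline B$ with ${\rm dist}(y,B)<1$ is at distance $1$ from a point of $B$. So $B$ is at distance at least $1$ from the rest of $D$. We remove it and repeat the argument, a finite number of times. No ball of radius $R>\frac12$ is present, as it would give $c>\pi/4$. \qed

\begin{remark}\label{r:high}
Let $\delta_d$ be the supremum of the normalized measures of the subsets of $\mathbb S^{d-2}$ containing no two orthogonal vectors. For $\rho\ge1/\sqrt2$, averaging over the $(d-2)$-spheres of radius $1/\sqrt2$ in $\partial B_\rho$ shows that $D$ occupies at most a fraction $\delta_d$ of $\partial B_\rho$. So $D$ is empty if $c>(2^{-d/2}+\delta_d)|B_r|$. Frankl and Wilson \cite{FW} proved that $\delta_d$ decays exponentially. The solution of the double cap conjecture in the recent preprint \cite{IGP} gives $\delta_d\le2^{1-d/2}$.
\end{remark}

\section{Proof of Theorem \ref{t:counter}}

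{\bf Outline of the proof.} We build a kernel which is affine in $|x|^2$ on all the ranges of distances occurring between different balls of $\Om$. The equation on each sphere then reduces to $d+1$ scalar conditions, which fix the gradient and the value of the potential. Each ball lies between two clouds of much smaller balls, whose attraction can compensate that of all the larger scales. We solve all the conditions at once by a fixed point argument.

\subsection{The kernel}
Fix $0<\beta<\min\{\alpha,1-\alpha\}$. For a small $\lambda>0$, set
$$q=\lambda^\alpha,\qquad N=\lceil\lambda^{\beta-d}\rceil,\qquad\theta=4N\lambda^d,\qquad\Lambda=\theta/q,\qquad b=\lambda^3 .$$
The symbols $O$, $o$, $\asymp$ refer to $\lambda\to0$, and are uniform in all indices and unknowns. We have $\theta\to0$, $\Lambda\to+\infty$ and $\lambda=o(q\theta)$.

Let $\zeta$ be smooth and non-increasing, with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[1.1,+\infty)$. Define
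$$\eta(x)=\zeta(|x|)(1-b|x|^2),\qquad h_j(x)=q^j\lambda^{-jd}\eta(\lambda^{-j}x),\qquad h=\sum_{j\in\mathbb Z}h_j .$$
Away from $0$, $h$ is smooth, with negative radial derivative. Since $h(\lambda x)=\lambda^{\alpha-d}h(x)$, it is comparable to $|x|^{\alpha-d}$, with constants depending on $\lambda$. We put $I=\int\eta$ and $\bar m=I/(2\Lambda)$. Then $\bar m\asymp\lambda^{\alpha-\beta}$ and $q=o(\bar m)$.

\subsection{The configurations}
In $\R^2\times\{0\}$, consider the four {\it poles} $(\pm1,0)$, $(0,\pm1)$ and the eight {\it sites} $(\pm1,\pm\frac25)$, $(\pm\frac25,\pm1)$. Each pole is the midpoint of two sites, at distance $0.4$ from it. Each site has one {\it twin} site, at distance $0.6\sqrt2<0.85$, which belongs to another pole. All other distances among the twelve points exceed $1.16$. Fix a set $\mathcal G$ of $N$ points of $6\lambda\mathbb Z^d$, all of norm $O(\theta^{1/d})=o(1)$.

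A {\it cluster} of generation $k$ with centre $y$ consists of four {\it stars}, one for each pole $v$. The star consists of a ball close to $y+\lambda^kv$ and of two {\it clouds}, one for each site $s$ of $v$. The cloud consists of $N$ clusters of generation $k+1$, with centres $y+\lambda^k(s+g)$, $g\in\mathcal G$. The set $\Om$ is the union of all the balls in one cluster of generation $0$.

We index the stars by $i$, and denote by $y_i$ the point $y+\lambda^kv$. A cloud $W$ of generation $k$ has $4N$ {\it members}, namely its stars of generation $k+1$. We write $\langle\cdot\rangle_W$ for an average over them, and $W^*$ for the cloud at the twin site. The {\it children} of a star are the members of its two clouds. The unknowns are
\begin{equation}\label{f:box}
(m_i,\xi_i)\in[(1-\e)\bar m,(1+\e)\bar m]\times\overline{B_\e},\qquad\e=\tfrac1{100}.
\end{equation}
If the star $i$ has generation $k$, its open ball $B^i$ has centre $y_i+\lambda^k\xi_i$ and volume
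$$\lambda^{kd}\Big(m_i-\lambda^d\sum_{l\text{ child of }i}m_l\Big)=\lambda^{kd}m_i\,(1+O(\theta)).$$
The volumes telescope, as $2\theta<1$. So the whole star $\Sigma_i$, and a cloud $W$ of generation $k$, have volumes
$$|\Sigma_i|=\lambda^{kd}m_i,\qquad|W|=\lambda^{kd}\,\theta\,\langle m\rangle_W .$$

The radius of $B^i$ satisfies $R_i\asymp\lambda^k\bar m^{1/d}$, so that $R_i=o(\lambda^k)$ and $\lambda^{k+1}=o(R_i)$. For small $\lambda$, a cluster of generation $k$ lies within $2\lambda^k$ of its centre, and at distance at least $2\lambda^k$ from the rest of $\Om$. Its four balls lie within $0.02\lambda^k$ of the points $y_i$, and its clouds within $o(\lambda^k)$ of the points $y+\lambda^ks$. In particular, $B^i$ is at distance at least $\lambda^k/3$ from the rest of $\Om$.

Let $v_j=h_j*\chi_\Om$, and let $i$ have generation $k$. By the distances just listed, for $j\le k$ and $x\in\overline{B^i}$,
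\begin{equation}\label{f:quad}
v_j(x)=q^j\lambda^{-jd}\int_{E_{ij}}\big(1-b\lambda^{-2j}|x-y|^2\big)\,dy .
\end{equation}
Here $E_{ik}=\Sigma_i$, and $E_{ij}=\Om$ for $j<0$. For $0\le j<k$, $E_{ij}=\Sigma\cup W^*$, where $\Sigma$ and $W$ are the star and the cloud of generation $j$ containing $B^i$. In all cases
\begin{equation}\label{f:E}
|E_{ij}|=O(\bar m\lambda^{jd}),\qquad E_{ij}\subset B_{2\lambda^j}(y_i).
\end{equation}
For $j>k$, only $B^i$ contributes to $v_j$ on $\partial B^i$. There $v_j$ is constant, equal to $q^j(I/2+O(\lambda^j/R_i))$. Hence
\begin{equation}\label{f:self}
\sum_{j>k}v_j=q^{k+1}\Psi_i\quad\text{on }\partial B^i,\qquad\Psi_i=\tfrac I2+o(1).
\end{equation}

\subsection{The equations}
We define a map $(m,\xi)\mapsto(\hat m,\hat\xi)$ whose fixed points solve the problem.

\smallskip
$\bullet$ {\it Constancy on each sphere.} Let $y_i+\lambda^k\hat\xi_i$ be the barycentre of the density
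$$\sum_{j\le k}q^j\lambda^{-j(d+2)}\chi_{E_{ij}\setminus B^i}.$$
If $\hat\xi_i=\xi_i$, then by \eqref{f:quad} the function $\sum_{j\le k}v_j$ is radial on $\overline{B^i}$ about its centre. So $u=h*\chi_\Om$ is constant on $\partial B^i$.

The term $j=k$ is carried by the two clouds of $\Sigma_i$. Its mass is $\asymp q^k\lambda^{-2k}\theta\bar m$, and by \eqref{f:box} its barycentre is within $(0.4\,\e+o(1))\lambda^k$ of $y_i$. By \eqref{f:E}, the first moments about $y_i$ of the terms $j<k$ add up to $O(\bar m(q/\lambda)^{k-1})$. Therefore, for small $\lambda$,
$$|\hat\xi_i|\le0.4\,\e+o(1)+O\Big(\frac{\lambda}{q\theta}\Big)\le\e .$$

\smallskip
$\bullet$ {\it Equality of the constants.} Let $U_i$ be the value of $u$ at $p_i=y_i+\lambda^k\xi_i+R_ie_1\in\partial B^i$. Let $l$ be a child of $i$, belonging to the cloud $W$. For $j<k$ we have $E_{lj}=E_{ij}$, and the polynomial in \eqref{f:quad} has gradient $O(bq^j\lambda^{-j})$ between $p_i$ and $p_l$. As $|p_l-p_i|\le\lambda^k$, these indices contribute $O(bq^k)$ to $U_l-U_i$. Moreover,
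$$v_k(p_l)-v_k(p_i)=q^k\big(\theta\langle m\rangle_{W^*}+O(b)\big),\qquad v_{k+1}(p_l)=q^{k+1}\big(m_l+O(b)\big).$$
Define $f_l$ by the identity
\begin{equation}\label{f:diff}
q^{-k-1}(U_l-U_i)=m_l+\Lambda\langle m\rangle_{W^*}-f_l .
\end{equation}
By the preceding estimates and \eqref{f:self},
$$f_l=\Psi_i-q\Psi_l+O(b/q)=\Psi_i+O(q).$$
We set
$$\hat m_l=f_l-\langle f\rangle_W+\frac{\Lambda\langle f\rangle_{W^*}-\langle f\rangle_W}{\Lambda^2-1},$$
so that $\hat m_l+\Lambda\langle\hat m\rangle_{W^*}=f_l$. All the members of $W$ have the same parent, so $f_l-\langle f\rangle_W=O(q)=o(\bar m)$. Both averages of $f$ equal $I/2+o(1)$. Hence $\hat m_l=\bar m(1+o(1))$.

For the four stars of generation $0$, \eqref{f:quad} and \eqref{f:self} give $U_i=A|\Om|+m_i+O(q)$, where $A=\sum_{j<0}q^j\lambda^{-jd}$. For them we set
$$\hat m_i=\bar m+m_i+A|\Om|-U_i=\bar m(1+o(1)).$$

\subsection{Conclusion}
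Fix $\lambda$ small. Then $(m,\xi)\mapsto(\hat m,\hat\xi)$ sends the countable product of the compact convex sets \eqref{f:box} into itself. It is continuous for the product topology. Indeed, each ball depends continuously on finitely many unknowns, and the volume of the generations beyond $k$ tends to $0$ uniformly. So all stars and clouds vary continuously in $L^1$, within a fixed bounded set, and $h\in L^1_{\rm loc}$.

The Schauder--Tychonoff theorem gives a fixed point. For the corresponding set, $u$ is constant on each $\partial B^i$. The constant is $\bar m+A|\Om|$ in generation $0$, and by \eqref{f:diff} it passes from each star to its children. Since $u$ is continuous and the spheres $\partial B^i$ are dense in $\partial\Om$, $u$ is constant on $\partial\Om$.

It remains to check the first condition in \eqref{f:BF2}. Suppose that the quotient tends to $0$ along pairs $x_n\ne x_n'$. We may assume that $x_n\to x$, $x_n'\to x'$ and $(x_n-x_n')/|x_n-x_n'|\to e$. By Fatou's lemma, for a.e.\ $y\in\Om$ we have $h(x-y)=h(x'-y)$ if $x\ne x'$, and $e\cdot\nabla h(x-y)=0$ if $x=x'$. In both cases almost all of $\Om$ lies in a hyperplane, which is impossible. \qed

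\end{document}
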